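\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\title{The graded PI-exponent by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aljadeff and Giambruno proved that a PI-algebra over a field of characteristic zero, graded by a finite group, has an integer graded exponent. We give a short elementary proof of their two-sided codimension estimate. It uses no central or multialternating polynomials and no cocharacters. The lower bound comes from a triangular system of evaluations of monomials, and the upper bound from counting evaluations. We also show how to pass from this estimate to arbitrary PI-algebras without the representability theorem of Kemer and Aljadeff--Kanel-Belov.
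\end{abstract}

\maketitle

\section{Introduction}

Algebras are associative, $F$ is a field of characteristic zero, and $G$ is a finite group. Let $P_n^G$ be the vector space with basis the monomials
\begin{equation}\label{mon}
m=x_{\sigma(1),g_1}\cdots x_{\sigma(n),g_n},\qquad \sigma\in S_n,\quad g_1,\dots,g_n\in G,
\end{equation}
where $x_{i,g}$ has degree $g$. For a $G$-graded algebra $A$, let $P_n^G(A)$ be the quotient of $P_n^G$ by the graded identities of $A$. The graded codimension $c_n^G(A)=\dim P_n^G(A)$ is unchanged by extension of the base field.

Put $\Gamma=G\times\mathbb Z_2$, and let $E=E_0\oplus E_1$ be the infinite-dimensional Grassmann algebra. A $\Gamma$-graded algebra $B$, with even and odd parts $B_0$ and $B_1$, has the $G$-graded Grassmann envelope $E(B)=(B_0\otimes E_0)\oplus(B_1\otimes E_1)$. If $B$ is finite-dimensional and $F$ is algebraically closed, the graded Wedderburn theorems \cite{SV,BSZ} say the following.
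\begin{enumerate}
\item[(W1)] $B=(D_1\times\dots\times D_k)\oplus J$, where the radical $J$ is graded and the $D_i$ are graded simple subalgebras.
\item[(W2)] Each $D_i$ has the form $F^\tau H\otimes M_r(F)$, where $F^\tau H=\bigoplus_{h\in H}Fu_h$ is a twisted group algebra of a subgroup $H\le\Gamma$. There are $\gamma_1,\dots,\gamma_r\in\Gamma$ such that the \emph{standard basis} element $u_h\otimes e_{ab}$ has degree $\gamma_a^{-1}h\gamma_b$.
\end{enumerate}
A sum $D_{i_1}+\dots+D_{i_\ell}$ of distinct components is \emph{admissible} if $D_{i_1}JD_{i_2}\cdots JD_{i_\ell}\ne0$ for some ordering of them. The empty sum is also admissible. Let $p(B)$ be the largest dimension of an admissible subalgebra.

Write $a_n\preceq b_n$ if there are constants $C>0$ and $t$ with $a_n\le Cn^tb_n$ for all large $n$.

\begin{thm}\label{A}
Let $B$ be a finite-dimensional $\Gamma$-graded algebra over an algebraically closed field of characteristic zero, with $p=p(B)>0$. There are constants $C_1,C_2>0$ and $k_1,k_2$ such that
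\[
C_1n^{k_1}p^n\le c_n^G(E(B))\le C_2n^{k_2}p^n\qquad(n\ge1).
\]
\end{thm}

If $p(B)=0$, then $B$ is nilpotent and the codimensions are eventually zero.

\begin{thm}\label{B}
Let $A$ be a $G$-graded algebra over any field of characteristic zero, satisfying an ordinary polynomial identity. Then $p^n\preceq c_n^G(A)\preceq p^n$ for some integer $p\ge0$. In particular, $\lim_n\sqrt[n]{c_n^G(A)}$ exists and is an integer.
\end{thm}

\subsection*{Previous work}
For trivial $G$ these theorems are due to Giambruno and Zaicev \cite{GZ1,GZ2}. The abelian case is due to Aljadeff, Giambruno and La Mattina \cite{AGL,GL}. Aljadeff and Giambruno \cite{AG} proved the general case by supplying two ingredients for the argument of \cite{GL}. Gordienko \cite{Go} gave another proof for finite-dimensional $A$, which also covers Hopf actions. Karasik \cite{Ka} extended it to all PI-algebras with an action of a semisimple Hopf algebra.

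These proofs construct non-identities with many alternating sets and boundedly many other variables. They then locate suitable Young diagrams in the cocharacter and estimate degrees and multiplicities. To reach arbitrary $A$, they use the representability theorem, proved in the graded case in \cite{AB}: after a field extension, $A$ has the same graded identities as some $E(B)$ with $\dim B<\infty$.

\subsection*{What is new}
The statements are those of \cite{AG}; the contribution is the proof.

Sections \ref{upper} and \ref{lower} prove Theorem \ref{A} using only (W1), (W2) and the Robinson--Schensted correspondence. The key is Lemma \ref{tri}, which exhibits enough linearly independent \emph{monomials}. It uses only whether a product is zero, so cocycles and the noncommutativity of $G$ cause no difficulty. If one quotes \cite{AB}, as \cite{AG} does, Theorem \ref{B} follows at once and the proof ends there.

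Section \ref{general} shows that this quotation can be avoided too. It deduces Theorem \ref{B} from Theorem \ref{A} and four classical facts that predate the representability theorem. I know of no earlier proof that avoids representability, even for trivial $G$.

\subsection*{Sources of ideas}
Latyshev \cite{La} used permutations without long decreasing subsequences to bound codimensions from above; here they give the lower bound. For the action of $S_n$ on tensor space, the analogous independence statement is in \cite{BR}, and \cite{BDM} proves it by triangularity. The second case of Lemma \ref{simple} is modelled on Regev's tensor product inequality \cite{Re} and Kemer's PI-equivalence of $M_r(E)\otimes E$ with $M_{r,r}(E)$. Sorting evaluations by simple components is standard; see for example \cite{AJK}. Further credits are given in Section \ref{general}.

\section{Signed evaluations and the upper bound}\label{upper}

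Write $a^g$ for the component of $a$ of degree $g$. We regard $f\in P_n^G$ as an $n$-linear function $f(a_1,\dots,a_n)$ by substituting $x_{i,g}\mapsto a_i^g$. It is a graded identity exactly when this function is zero.

Let $b=(b_1,\dots,b_n)$ be a tuple of even or odd elements of a $\Gamma$-graded algebra $B$, with parities $s\in\{0,1\}^n$. For the monomial \eqref{mon}, put
\[
m[b]=\sgn_s(\sigma)\,b_{\sigma(1)}^{g_1}\cdots b_{\sigma(n)}^{g_n},\qquad
\sgn_s(\sigma)=\prod_{k<l,\ \sigma(k)>\sigma(l)}(-1)^{s_{\sigma(k)}s_{\sigma(l)}},
\]
and define $f[b]$ by linearity. For $\epsilon_i\in E_{s_i}$ we have
\[
f(b_1\otimes\epsilon_1,\dots,b_n\otimes\epsilon_n)=f[b]\otimes\epsilon_1\cdots\epsilon_n.
\]
Hence $c_n[B]:=c_n^G(E(B))$ is the dimension of the span of the functions $b\mapsto m[b]$. It suffices to take the entries of $b$ from a homogeneous basis.

Now let $B$ be as in (W1), with $J^N=0$. Use the standard bases of the $D_i$ together with a homogeneous basis of $J$.

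\begin{lemma}\label{supp}
If $b$ is a tuple of basis elements and $m[b]\ne0$, then fewer than $N$ entries lie in $J$, and all the others lie in one admissible subalgebra.
\end{lemma}

\begin{proof}
The first claim is clear. List the components $D_{i_1},\dots,D_{i_\ell}$ that contain entries, in order of first appearance in the nonzero product. They are unital, so $D_{i_1}BD_{i_2}\cdots BD_{i_\ell}\ne0$. Finally, $D_iBD_j=D_iJD_j$ for $i\ne j$.
\end{proof}

There are at most $2^k$ admissible subalgebras. So all the functions $m[\,\cdot\,]$ vanish outside one set of $O(n^{N-1}p^n)$ basis tuples. Their values lie in $B$, and therefore $c_n[B]=O(n^{N-1}p^n)$. This is the upper bound in Theorem \ref{A}.

\section{The lower bound}\label{lower}

Call $\sigma\in S_n$ \emph{$r$-colourable} if there are colours $i_1,\dots,i_n\in\{1,\dots,r\}$ such that $k<l$ and $i_k=i_l$ imply $\sigma(k)<\sigma(l)$. Let $a_r(n)$ be the number of such permutations. The following estimate is classical.

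\begin{lemma}\label{count}
$a_r(n)\ge r^{2n}/(n+1)^{2r^2}$.
\end{lemma}

\begin{proof}
Schensted's correspondence \cite{Sch} matches the $r^n$ words in $1,\dots,r$ with pairs consisting of a semistandard tableau in these letters and a standard tableau of the same shape. The shape has at most $r$ rows. A semistandard tableau is determined by how often each letter occurs in each row, so there are at most $(n+1)^{r^2}$ of them. Hence some shape with at most $r$ rows has $d\ge r^n/(n+1)^{r^2}$ standard tableaux.

By Schensted's theorem, the $d^2$ permutations of that shape have no decreasing subsequence of length $r+1$. Colour each position by the length of the longest decreasing subsequence ending there.
\end{proof}

\begin{lemma}\label{tri}
Let $e_1,\dots,e_r$ be orthogonal idempotents in a $\Gamma$-graded algebra $R$. For all $i,j$, let $T_{ij}\subseteq e_iRe_j$ consist of $q$ homogeneous elements with distinct $G$-degrees. Suppose that every product $t_1\cdots t_n$ with $t_k\in T_{i_ki_{k+1}}$ is nonzero. Then $c_n[R]\ge q^na_r(n)$.
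\end{lemma}

\begin{proof}
For each $r$-colourable $\sigma$, fix a colouring $i_1,\dots,i_n$ and put $i_{n+1}=1$. Each choice of elements $t_k\in T_{i_ki_{k+1}}$ gives a monomial $m$ as in \eqref{mon}, with $g_k$ the $G$-degree of $t_k$. It also gives a tuple $b$, with $b_{\sigma(k)}=t_k$. We obtain $q^na_r(n)$ distinct monomials.

Let $f$ be a nontrivial linear combination of them. Choose $m$ occurring in $f$ with $(\sigma(1),\dots,\sigma(n))$ lexicographically largest, and let $b$ be its tuple. Then $e_{i_1}m[b]=\pm t_1\cdots t_n\ne0$. Any other monomial with permutation $\sigma$ vanishes on $b$, because its degrees do not match.

Let $m'$ have a smaller permutation $\sigma'$, first differing from $\sigma$ at position $k$. Then $\sigma'(k)=\sigma(l)<\sigma(k)$ for some $l>k$, and so $i_l\ne i_k$. Up to a scalar, $e_{i_1}m'[b]$ is a product beginning with
\[
(e_{i_1}t_1\cdots t_{k-1})\,t_l\in Re_{i_k}e_{i_l}R=0.
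\]
Thus $e_{i_1}f[b]\ne0$.
\end{proof}

\begin{lemma}\label{simple}
If $D=F^\tau H\otimes M_r(F)$ is as in \textup{(W2)}, then $c_n[D]\succeq(\dim D)^n$.
\end{lemma}

\begin{proof}
Let $\zeta=(1,\bar1)$, a central element of $\Gamma$. If $\zeta\notin H$, then $H$ projects injectively to $G$. Lemma \ref{tri} applies with $e_i=1\otimes e_{ii}$ and $T_{ij}=\{u_h\otimes e_{ij}:h\in H\}$. By Lemma \ref{count}, $c_n[D]\succeq(|H|r^2)^n$, as required.

Now suppose $\zeta\in H$. Form $D'=D\oplus Dz$, where $z$ has degree $\zeta$, satisfies $z^2=-1$, commutes with even elements of $D$ and anticommutes with odd ones. It is enough to prove
\begin{equation}\label{double}
(2\dim D)^n\preceq c_n[D']\le2^nc_n[D].
\end{equation}

For the right inequality, let $b$ be a tuple in $D$ with parities $s$, and let $t\in\{0,1\}^n$. Then
\[
m[b_1z^{t_1},\dots,b_nz^{t_n}]=\pm\sgn_t(\sigma)\,m[b]\,z^{t_1+\dots+t_n},
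\]
with $\pm$ independent of $m$. To see this, move all the $z$'s to the right. Interchanging adjacent variables $i,j$ in $m$ changes the exponent of $-1$ in the resulting total sign by
\[
(s_i+t_i)(s_j+t_j)+s_it_j+s_jt_i\equiv s_is_j+t_it_j\pmod2,
\]
exactly as for $\sgn_s(\sigma)\sgn_t(\sigma)$. So for each of the $2^n$ choices of $t$, the functions $m[\,\cdot\,]$ restricted to these tuples span a space of dimension $c_n[D]$. The right inequality follows.

For the left inequality, scale $u=u_\zeta\otimes1$ so that $u^2=1$. Then $y=uz$ has trivial degree, satisfies $y^2=1$, and commutes with each $1\otimes e_{ii}$. Put $\pi_\varepsilon=(1+\varepsilon y)/2$ for $\varepsilon=\pm1$. The elements $\pi_\varepsilon(1\otimes e_{ii})$ are $2r$ orthogonal idempotents.

Each $d=u_h\otimes e_{ij}$ satisfies $ud=\pm du$, because $\zeta$ is central and $u^2=1$. Hence $yd=\pm dy$. Also $yz=-zy$. So, given $\varepsilon$ and $\varepsilon'$, exactly one $d'\in\{d,dz\}$ satisfies $yd'=\varepsilon\varepsilon'd'y$, that is, $\pi_\varepsilon d'=d'\pi_{\varepsilon'}$. Let $T_{(i,\varepsilon),(j,\varepsilon')}$ consist of these elements $\pi_\varepsilon d'$, as $h$ runs over representatives of $H/\langle\zeta\rangle$. They have $|H|/2$ distinct $G$-degrees.

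A product as in Lemma \ref{tri} has the form $\pi_\varepsilon x=(x+\varepsilon yx)/2$, with $x$ a nonzero element of $D$ or of $Dz$. It is nonzero because $yx$ lies in the other summand. Lemmas \ref{count} and \ref{tri} give $c_n[D']\succeq(|H|/2)^n(2r)^{2n}$, which completes \eqref{double}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{A}]
Renumber so that $D_1JD_2\cdots JD_\ell\ne0$ and $p=p_1+\dots+p_\ell$, where $p_i=\dim D_i$. Let $n'=n-\ell+1=n_1+\dots+n_\ell$, with all $n_i\ge1$. We claim that
\begin{equation}\label{glue}
c_n[B]\ge\binom{n'}{n_1,\dots,n_\ell}\prod_{i=1}^\ell\frac{c_{n_i}[D_i]}{p_i}.
\end{equation}

An element of $D_i$ has $p_i$ coordinates. So for some standard basis element $d_i$, the matrix
\[
(m,b)\longmapsto\text{coefficient of $d_i$ in $m[b]$}
\]
has rank at least $c_{n_i}[D_i]/p_i$. Here $m$ has length $n_i$ and $b$ is a basis tuple in $D_i$. Choose an invertible submatrix $Q_i$ of maximal size. It has no zero row or column, so all its monomials have the $G$-degree of $d_i$, and all its tuples have the total parity of $d_i$. Let $e_i,e_i'\in D_i$ be the diagonal matrix units with $d_i=e_id_ie_i'$. The homogeneous components of $e_iD_ie_i'$ have dimension at most one, so
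\begin{equation}\label{corner}
e_i\,m[b]\,e_i'=Q_i(m,b)\,d_i
\end{equation}
for every row $m$ and column $b$ of $Q_i$. Since $D_id_iD_i=D_i$, there are homogeneous $v_i\in e_i'Je_{i+1}$ with
\[
\omega=d_1v_1d_2\cdots v_{\ell-1}d_\ell\ne0.
\]

Take an ordered partition of $\{1,\dots,n'\}$ into sets $I_i$ of sizes $n_i$, and a row $m_i$ of each $Q_i$. Form the monomial $m_1y_1m_2\cdots y_{\ell-1}m_\ell$. Here the variables of $m_i$ are relabelled by $I_i$ in increasing order, and $y_i$ is the variable with index $n'+i$ and the $G$-degree of $v_i$. Similarly, take a partition $(I_i')$ with the same sizes and a column $b^{(i)}$ of each $Q_i$. Form the tuple with $b^{(i)}$ in the positions $I_i'$ and $v_i$ in position $n'+i$.

Evaluate the monomial on the tuple, and multiply by $e_1$ on the left and $e_\ell'$ on the right. If the partitions differ, some $m_i$ receives an entry from a component $D_j\ne D_i$, and the result is zero. If they agree, \eqref{corner} gives $\pm\prod_iQ_i(m_i,b^{(i)})\,\omega$. The sign comes from pairs of odd entries not in a common $I_i$, so it depends only on the tuple. The matrix of coefficients of $\omega$ is thus block diagonal, with one block for each partition. Up to column signs, each block is the invertible matrix $Q_1\otimes\dots\otimes Q_\ell$. This proves \eqref{glue}.

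Choose $(n_1-1,\dots,n_\ell-1)$ to be the exponents of the largest term in the multinomial expansion of $(p_1+\dots+p_\ell)^{n'-\ell}$. There are at most $(n+1)^\ell$ terms, so \eqref{glue} and Lemma \ref{simple} give $c_n[B]\succeq p^n$. Evaluating at the unit of $D_1$ shows that $c_n[B]\ge1$ for every $n$, so the constant can be adjusted to cover small $n$.
\end{proof}

\begin{remark}
Given (W1) and (W2), the characteristic mattered only in the case $\zeta\in H$, where we divided by $2$. Take $G$ trivial and $B$ purely even, and extend scalars to an algebraic closure. The same proof shows that a finite-dimensional algebra over \emph{any} field has an integer PI-exponent.
\end{remark}

\section{Theorem \ref{B} without representability}\label{general}

A reader content to quote \cite{AB} may skip this section. Its point is that $E(B)$ need not have the same identities as $A$. It is enough that $E(B)$ satisfies the identities of $A$ and that $c_n^G(A)\preceq p(B)^n$. We find such a $B$ using the following classical results on ungraded algebras; see also \cite{GZ}.
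\begin{enumerate}
\item[(R)] Regev \cite{Re}: a tensor product of two PI-algebras is PI.
\item[(H)] Amitsur--Regev \cite{AR}: if $A$ is PI, there is $k$ such that, for all $n$, every irreducible constituent $S^\lambda$ of the $S_n$-module $P_n(A)$ has $\lambda_{k+1}\le k$.
\item[(S)] Shirshov \cite[Chapter 4]{GZ}: for a PI-algebra with a finite generating set, there are an integer $h$ and a finite set of words such that the algebra is spanned by products of at most $h$ powers of these words. Moreover, the words of length $n$ span a space of polynomially bounded dimension.
\item[(C)] Kemer's Capelli theorem \cite[Theorem 1.5]{KR}: for a finitely generated PI-algebra there is $d_0$ such that every multilinear polynomial alternating in $d_0$ variables is an identity.
\end{enumerate}

The group $S_n$ acts on $P_n^G$ and $P_n^\Gamma$ by permuting the indices $i$. From now on a \emph{variable} is one of the $n$ ungraded arguments, and ``symmetric'' and ``alternating'' refer to this action.

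For $f\in P_n^G$ there is $\tilde f\in P_n^\Gamma$, depending linearly on $f$, such that $f[b]=\tilde f(b)$ in every $\Gamma$-graded algebra. To obtain it, replace $x_{i,g}$ by $x_{i,(g,s_i)}$, insert the signs $\sgn_s$, and sum over $s$. Thus
\begin{equation}\label{tilde}
f\text{ is an identity of }E(B)\iff\tilde f\text{ is an identity of }B.
\end{equation}
In particular $c_n[B]\le c_n^\Gamma(B)$.

\subsection*{Reduction to a finitely generated algebra}
This step is Kemer's Grassmann argument; compare \cite[Theorem 4.8.2]{GZ}.

\begin{lemma}\label{fg}
There is a finitely generated $\Gamma$-graded PI-algebra $L$ such that $E(L)$ and $A$ have the same multilinear graded identities.
\end{lemma}

\begin{proof}
Let $U_k$ have $k$ even and $k$ odd basis vectors, and let $S_n$ permute the factors of $U_k^{\otimes n}$ with the usual sign rule. This module is the direct sum, over $n_1+\dots+n_{2k}=n$, of the modules induced from $S_{n_1}\times\dots\times S_{n_{2k}}$, with the trivial character on the first $k$ factors and the sign on the others. By (H) and Pieri's rule, it contains every constituent of $P_n(A)$.

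Assigning degrees to variables gives an $S_n$-surjection $P_n(A)\otimes(FG)^{\otimes n}\to P_n^G(A)$. So every constituent of $P_n^G(A)$ occurs in $(U_k\otimes FG)^{\otimes n}\cong U_l^{\otimes n}$, where $l=k|G|$. By Frobenius reciprocity, every nonzero submodule of $P_n^G(A)$ contains some $f\ne0$ that is symmetric in each of $I_1,\dots,I_l$ and alternating in each of $I_{l+1},\dots,I_{2l}$, for some partition of the variables into possibly empty sets $I_j$.

The algebra $A\otimes E$ is $\Gamma$-graded, and is PI by (R). For even or odd $\epsilon_i\in E$ the signs cancel:
\begin{equation}\label{cancel}
f[a_1\otimes\epsilon_1,\dots,a_n\otimes\epsilon_n]=f(a_1,\dots,a_n)\otimes\epsilon_1\cdots\epsilon_n.
\end{equation}
Let $L$ be the free $\Gamma$-graded algebra on generators $y_{j,g}$ ($1\le j\le2l$, $g\in G$), modulo the graded identities of $A\otimes E$. Here $y_{j,g}$ has $G$-degree $g$, and is even for $j\le l$ and odd otherwise. Then $L$ is PI. By \eqref{tilde} and \eqref{cancel}, $E(L)$ satisfies the multilinear identities of $A$.

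If $E(L)$ had further multilinear identities, they would give a nonzero submodule of some $P_n^G(A)$. Take $f$ and $(I_j)$ as above in that submodule, and take any $a_1,\dots,a_n\in A$. Put $y_j=\sum_gy_{j,g}$. The signed evaluation of $f$ with $y_j$ in all positions of $I_j$ is zero. Choose nonconstant monomials $\epsilon_i\in E$ in disjoint generators, with $\epsilon_i$ of the parity of $y_j$ for $i\in I_j$. Apply the graded homomorphism $L\to A\otimes E$ given by $y_j\mapsto\sum_{i\in I_j}a_i\otimes\epsilon_i$, and expand by \eqref{cancel}. Terms with a repeated $\epsilon_i$ vanish, and the others are all equal by the symmetries of $f$. Hence
\[
\Bigl(\prod_j|I_j|!\Bigr)f(a_1,\dots,a_n)\otimes\epsilon_1\cdots\epsilon_n=0.
\]
So $f=0$ in $P_n^G(A)$, a contradiction.
\end{proof}

If $L$ is nilpotent, Theorem \ref{B} holds with $p=0$. Assume it is not.

\subsection*{An upper bound for $L$}
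Call a $\Gamma$-graded algebra \emph{$a$-wide} if, for every $\nu$, it has a non-identity in some $P_n^\Gamma$ that alternates in each of $\nu$ disjoint sets of $a$ variables. There is no restriction on the number of other variables.

The algebra $L$ is $1$-wide. By (C), a polynomial alternating in $d=d_0|\Gamma|$ variables vanishes on $L$, since among $d$ homogeneous arguments some $d_0$ have the same degree. So there is a largest $\alpha\ge1$ for which $L$ is $\alpha$-wide; this is the first part of Kemer's index. Call sets of $\alpha$ variables \emph{small} and sets of $\alpha+1$ variables \emph{big}. There is $\nu_0$ such that no non-identity of $L$ alternates in $\nu_0$ disjoint big sets.

\begin{lemma}\label{up}
$c_n^\Gamma(L)\preceq\alpha^n$.
\end{lemma}

\begin{proof}
Suppose $S^\lambda$ occurs in $P_n^\Gamma(L)$. It contains a nonzero vector alternating in each column of a $\lambda$-tableau, and averaging lifts this vector to an alternating polynomial. So $\lambda$ has fewer than $d$ rows and at most $d\nu_0$ boxes below row $\alpha$. There are at most $(n+1)^d$ such shapes. A standard tableau is determined by its entries below row $\alpha$ and the rows of its other entries, so $\dim S^\lambda\le n^{d\nu_0}\alpha^n$.

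We bound the multiplicity by Berele's standard argument. It is at most the dimension of the space of $f\in P_n^\Gamma(L)$ symmetric in each row of a fixed $\lambda$-tableau. By polarization, such an $f$ is determined by the function $L^d\to L$ obtained by identifying the variables in each row. That function is a combination of words of length $n$ in the $d|\Gamma|$ functions $(a_1,\dots,a_d)\mapsto a_i^\gamma$. These generate a PI-algebra, so (S) gives a polynomial bound.
\end{proof}

\subsection*{A finite-dimensional algebra that is still wide}
We use the Razmyslov--Zubrilin identity \cite[\S2]{KR} to make the Shirshov words integral, as in \cite[\S10]{AB}. Giving each word its own alternating set makes the required operators commute automatically.

\begin{lemma}\label{fd}
There is an $\alpha$-wide $\Gamma$-graded algebra $B$, finite-dimensional over an algebraically closed extension of $F$, that satisfies the multilinear graded identities of $L$.
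\end{lemma}

\begin{proof}
\emph{Step 1: an algebra of functions.}
Let $\beta$ be maximal such that, for every $\nu$, some multilinear non-identity of $L$ alternates in $\beta$ big and $\nu$ small sets, all disjoint. Then $0\le\beta<\nu_0$, and there is $\mu$ such that
\begin{equation}\label{max}
\text{alternation in $\beta+1$ big and $\mu$ small disjoint sets always gives an identity of $L$.}
\end{equation}
Apply (S) to homogeneous generators of $L$, and let $W$ be the set of $|\Gamma|$-th powers of the resulting words. Its elements have trivial degree. Let $X$ be a set of variables divided into \emph{blocks}: $\beta$ big sets, $\mu$ small sets, and one more small set $X_w$ for each $w\in W$.

Let $R$ be the algebra of functions $L^X\to L$ generated by the constants from $L$ and the components $x^\gamma$ of the coordinate functions $x\in X$. It is $\Gamma$-graded and satisfies the graded identities of $L$. As $F$ is infinite, it is also graded by the degree in each $x$. Let $M\subseteq R$ consist of the functions that are multilinear in $X$ and alternate in each block. Let $\Alt\colon R\to M$ be the projection that takes the multilinear component and averages with signs over each block.

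For $w\in W$, $f\in M$ and $t\in F$, substitute $tx-wx$ for every $x\in X_w$, and write the result as $\sum_{k=0}^\alpha t^k\delta_{w,k}f$. This defines operators $\delta_{w,k}$ on $M$, with $\delta_{w,\alpha}=1$. The substitutions for different pairs $(w,t)$ commute, so all these operators commute.

\emph{Step 2: a Cayley--Hamilton identity.}
For $a,b\in R$, either of which may be omitted, we claim that
\begin{equation}\label{CH}
\sum_{k=0}^\alpha\delta_{w,k}\Alt(aw^{k+1}b)=0.
\end{equation}
For $z\in L$ write $\Alt(azb)=f(x_1,\dots,x_\alpha;z)$, where $X_w=\{x_1,\dots,x_\alpha\}$ and the other variables are suppressed. Put $Tx=tx-wx$. The function $f(Tx_1,\dots,Tx_\alpha;z)$ alternates in every block. Alternating it over $X_w\cup\{z\}$ gives zero, by \eqref{max} applied with the constants replaced by new variables. That is,
\[
f(Tx_1,\dots,Tx_\alpha;z)=\sum_{i=1}^\alpha f(Tx_1,\dots,Tx_{i-1},Tz,Tx_{i+1},\dots,Tx_\alpha;x_i).
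\]
Expanding the arguments $Tx_j$ puts the right side in the form $\sum_{k=0}^{\alpha-1}t^k\varphi_k(Tz)$, with each $\varphi_k$ linear and independent of $t$. Set $\varphi_{-1}=\varphi_\alpha=0$. Comparing coefficients gives
\[
\delta_{w,k}\Alt(azb)=\varphi_{k-1}(z)-\varphi_k(wz).
\]
Put $z=w^{k+1}$ and sum over $k$. The sum telescopes to zero, proving \eqref{CH}.

\emph{Step 3: a finite module.}
Let $\Lambda=F[\theta_{w,k}:w\in W,\ 0\le k<\alpha]$ be a polynomial ring, of trivial $\Gamma$-degree, and put $\theta_{w,\alpha}=1$. Let $I$ be the graded ideal of the $\Lambda$-algebra $\Lambda\otimes R$ generated by all products of $X$-degree greater than $|X|$ and by the elements
\[
\sum_{k=0}^\alpha\theta_{w,k}\otimes w^{k+1}\qquad(w\in W).
\]
Put $\bar R=(\Lambda\otimes R)/I$. The Shirshov words are integral over $\Lambda$ in $\bar R$, so the image of $\Lambda\otimes L$ is a finitely generated $\Lambda$-module. So is $\bar R$, since a nonzero product of generators has at most $|X|$ factors $x^\gamma$.

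Let $\theta_{w,k}$ act on $M$ as $\delta_{w,k}$. The $\Lambda$-linear extension $\Lambda\otimes R\to M$ of $\Alt$ kills $I$, by \eqref{CH}, and is the identity on $M$. Hence $M$ embeds in $\bar R$.

For any $\nu$, the choice of $\beta$ gives a multilinear non-identity of $L$ alternating in the blocks of $X$ and in $\nu$ further small sets. Substituting suitable constants for its variables outside $X$ gives a nonzero element of $M$. So it is a non-identity of $\bar R$, and $\bar R$ is $\alpha$-wide.

\emph{Step 4: passing to a field.}
Take a primary decomposition $0=\bigcap_iV_i$ in the $\Lambda$-module $\bar R$, with $V_i$ primary for $\mathfrak p_i$. Put $\Lambda_i=\Lambda_{\mathfrak p_i}/\mathfrak p_i^j\Lambda_{\mathfrak p_i}$. For large $j$, the kernel of $\bar R\to\Lambda_i\otimes_\Lambda\bar R$ lies in $V_i$. So $\bar R$ embeds in the finite product of the graded algebras $\Lambda_i\otimes_\Lambda\bar R$, and one of these is $\alpha$-wide.

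A maximal set of $\theta$'s algebraically independent modulo $\mathfrak p_i$ generates a subfield $K$ of the Artinian local ring $\Lambda_i$. The residue field is finite over $K$, so $\dim_K\Lambda_i<\infty$. Take $B=\bar K\otimes_K(\Lambda_i\otimes_\Lambda\bar R)$, with $\bar K$ an algebraic closure of $K$. Every step has preserved the multilinear graded identities of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $B$ from Lemma \ref{fd}, with $J^N=0$. Some multilinear polynomial alternating in $N$ disjoint small sets is nonzero on a tuple of basis elements of $B$. By Lemma \ref{supp}, one of these sets has all its entries in an admissible subalgebra. The entries are distinct, by alternation, so $p(B)\ge\alpha$.

By \eqref{tilde} and Lemma \ref{fd}, $E(B)$ satisfies the multilinear identities of $E(L)$. Compute $c_n[B]$ over the field of $B$. Theorem \ref{A} and Lemmas \ref{fg} and \ref{up} give
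\[
\alpha^n\le p(B)^n\preceq c_n[B]\le c_n[L]=c_n^G(A)\le c_n^\Gamma(L)\preceq\alpha^n.
\]
So the theorem holds with $p=\alpha$.
\end{proof}

\end{document}
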